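# The Second-Largest Cluster of the High-Dimensional Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a periodic lattice of side $L$ and volume $V=L^d$, the second-largest critical Fortuin–Kasteleyn cluster of the Ising model has been conjectured to scale as $L^{1+d/2}$ for all $d\ge4$. We determine its scaling rigorously for every $d\ge5$ and show that this conjecture is false. Up to logarithms, its typical size is $L^{35/12}$ for $d=5$ and $V^{1/2}$ for $d\ge6$. Its mean size is $L^{13/4+o(1)}$ and $V^{7/12+o(1)}$, respectively. These laws follow from a relation between the two largest clusters and from the probability of a rare sector of configurations. The geometric upper critical dimension $d_p=6$ is thus visible in the finite-size scaling of cluster sizes.

***Introduction—*** Above four dimensions, the critical spin correlations of the Ising model are of mean-field type [1]. The clusters of its Fortuin–Kasteleyn (FK) representation [2] behave less simply, and a Bethe-lattice calculation suggested that their upper critical dimension is six [3].

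Fang, Zhou and Deng [4] argued from simulations that both $d_c=4$ and $d_p=6$ are upper critical dimensions. In their picture, the shapes of clusters change at $d_p$, while the two largest clusters have finite-size exponents $3d/4$ and $1+d/2$ throughout $d\ge4$. A longer study [5] refined the second law to $L^{1+d/2}/\ln L$. It also observed a sector with no dominant cluster, of probability $V^{-1/20}$ for $d=5$ and $V^{-1/12}$ for $d\ge6$.

The two dimensions have since been treated by field theory [6]. On $\mathbb Z^d$, the value $d_p=6$ has been proved through the one-arm exponent [7]. On tori, the rigorous results known to us concern spin observables [8]. On the complete graph, the second-largest cluster typically has size $V^{1/2}\ln V$ [9]. Ref. [10] predicted that the rare sector raises its mean to $V^{7/12}$, and suggested that tori with $d>6$ behave like the complete graph.

In this Letter, we settle the size of the second-largest cluster on tori. Let $\mathcal C_1\ge\mathcal C_2\ge\cdots$ be the cluster sizes, and put
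$$
\theta=\begin{cases}6/7,&d=5,\\ 1,&d\ge6,\end{cases}\qquad
s_*=V^{2/(2+\theta)}=\begin{cases}L^{7/2},&d=5,\\ V^{2/3},&d\ge6.\end{cases}
$$
We write $\ell=\ln V$, and $\Lambda$ for a factor $\ell^C$ whose exponent may change at each occurrence. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-c\ell^2}$.

**Theorem.** *Consider the nearest-neighbor FK-Ising model on the torus at the infinite-volume critical coupling $K_c$, with $d\ge5$ and even $L\to\infty$.*

*(i) With overwhelming probability,*
$$
V^2/\Lambda\le \mathcal C_1^2\,\mathcal C_2^{\theta}\le\Lambda V^2,\qquad \sum_{i\ge2}\mathcal C_i^2\le\Lambda s_*^2 . \tag{1}
$$

*(ii) For some constant $C_0$, uniformly in $s_*\ell^{C_0}\le y\le V^{3/4}$,*
$$
\mathbb P(\mathcal C_1\le y)=y\,V^{-3/4+o(1)} .
$$

*(iii) With probability tending to one, $\mathcal C_2$ is within a factor $\Lambda$ of $V^{1/(2\theta)}$. Its mean is $\mathbb E\,\mathcal C_2=s_*^2V^{-3/4+o(1)}$.*

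| Exponent of $L$ | $d=5$ | $d\ge6$ | Conjectured in [4,5] |
|---|---|---|---|
| typical $\mathcal C_2$ | $35/12$ | $d/2$ | $1+d/2$ |
| mean $\mathcal C_2$ | $13/4$ | $7d/12$ | $1+d/2$ |
| $\mathbb P(\mathcal C_1\le s_*\ell^{C_0})$ | $-1/4$ | $-d/12$ | the same values |

Table I. Exponents proved here. The value $1+d/2$ is never the typical exponent, and it equals the mean exponent only at $d=12$.

The main step is to show that deleting a set from the critical torus reduces the susceptibility to at most a constant times $V$ divided by the capacity of that set. The use of capacity is suggested by its role for the Gaussian free field [11].

***Models—*** Let $\mathbb T$ be the torus with sup-distance $|\cdot|$, and let $g(x)=(1+|x|)^{2-d}$. Constants $c,C>0$ depend only on $d$ unless indicated. We will use
$$
s_*^{2+\theta}=V^2,\qquad s_*^2\ge VL^2,\qquad 1+d/2\le(d-2)/\theta .
$$

A *model* $J$ consists of a set $U\subseteq\mathbb T$ and couplings $0\le J_e\le K_c$ on its edges, with spin weight $\exp\sum J_{xy}S_xS_y$. Its FK measure has bond probabilities $1-e^{-2J_e}$ and cluster weight 2. Giving the clusters independent signs recovers the spins. We write $(U,K)$ if all couplings equal $K$, and just $K$ if also $U=\mathbb T$. With $M=\sum_xS_x$ and $Q=\sum_i\mathcal C_i^2$, define
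$$
G_J(x,y)=\langle S_xS_y\rangle,\quad \chi_J(x)=\sum_yG_J(x,y),\quad \Sigma(J)=\langle M^2\rangle=\mathbb E\,Q .
$$
Correlations are zero outside $U$, and $\|\chi_J\|=\max_x\chi_J(x)$. We freely use the Griffiths, GHS and FKG inequalities. We also use the Markov property: once some clusters have been explored completely, the remaining set carries its own FK measure. The other published inputs are as follows.

The Ursell function satisfies the Lebowitz and tree bounds [1,12],
$$
-2\sum_w\prod_{i=1}^4G_J(x_i,w)\le U_4(x_1,\dots,x_4)\le0 . \tag{2}
$$

In arbitrary external fields, $0\le\langle S_x;S_y\rangle\le G_J(x,y)$ [13]. Hence for $f\ge0$ the sum $S(f)=\sum f(x)S_x$ is sub-Gaussian about its mean, with variance parameter $v=\langle f,G_Jf\rangle$. On $\mathbb T$ in zero field with $K\ge K_c/2$, Gaussian domination [14] gives the same for $f$ of zero sum, with $v=C\langle f,(-\Delta)^{-1}f\rangle$.

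Given the clusters $\Gamma$, the Paley–Zygmund inequality gives $S(f)^2\ge\frac14\sum_\Gamma f(\Gamma)^2$ with probability at least $3/16$, where $f(\Gamma)=\sum_{x\in\Gamma}f(x)$. So, in both cases,
$$
\sum_\Gamma f(\Gamma)^2\le\ell^2v\quad\text{w.o.p.} \tag{3}
$$

For $K=K_c-\delta\in[K_c/2,K_c)$, the plateau theorem and unfolding inequality of Ref. [8], with the bounds on $\mathbb Z^d$ of Refs. [1,15], give
$$
G_K(x,y)\le C\Big[g(x-y)+\frac1{\delta V}\Big],\qquad\chi_K\le \frac C\delta, \tag{4}
$$
$$
G_K(x,y)\ge \frac c{\delta V}\quad\text{if } CV^{-1/2}\le\delta\le cL^{-2}, \tag{5}
$$
$$
G_K(x,y)\le Ce^{-c\sqrt\delta\,|x-y|}\quad\text{if }\delta\ge L^{-2}. \tag{6}
$$
By (4), the bubble $B_J=\max_x\sum_yG_J(x,y)^2$ is bounded when $J\le K_c-V^{-1/2}$.

Finally, let $m(K,h)$ be the magnetization per site on $\mathbb T$ in a field $h>0$. The Aizenman–Fernández inequality [16] states that
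$$
-\partial_h^2m\ge c(B_K)\,\big[1-B_K\tanh(h)/m\big]_+^2\,\tanh(h)\,(\partial_hm)^4, \tag{7}
$$
where $c(B)$ stays positive for bounded $B$.

***Comparison of diluted models—*** Parts (a) and (b) below are known inequalities of Simon–Lieb type; compare [1,17]. Part (c) goes in the opposite direction. Its proof adapts a conditioning argument of Ref. [18].

**Lemma 1.** *Let $J'\le J$ have the same vertex set, and let $J\setminus A$ denote $J$ with the vertices of $A$ deleted. Then*

*(a)* $\ \chi_J(x)-\chi_{J'}(x)\le\sum_{u,v}G_{J'}(x,u)\,(J-J')_{uv}\,\chi_J(v)$;

*(b)* $\ G_J(x,y)-G_{J\setminus A}(x,y)\le\sum_{w\in A}G_J(x,w)G_J(w,y)$;

*(c)* $\ \big(\sum_uG_{J'}(x,u)\chi_J(u)\big)^2\le3B_J\,\|\chi_{J'}\|^2\,\|\chi_J\|\,\chi_J(x)$.

*Proof.* Write $G=G_J$ and $G'=G_{J'}$. Take random currents $n_1,n_2,n_3$ with couplings $J',J',J-J'$. Let $[F]^{X,Y}$ be the weighted sum of $F$ over $\partial n_1=X$ and $\partial(n_2+n_3)=Y$, normalized by $[1]^{\emptyset,\emptyset}=1$. Sources are counted modulo two. Write $x\sim u$ for connection in $n_1+n_2$. At fixed $n_3$, the switching lemma [1] gives
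$$
[F\,1_{x\sim u}]^{\emptyset,Y}=[F]^{xu,\,Y\triangle xu}\qquad\text{for }F=F(n_1+n_2,n_3).
$$
In particular, $G(x,y)-G'(x,y)=[1_{x\not\sim y}]^{\emptyset,xy}$.

On this event some edge $uv$ has $x\sim u$ and $n_3(uv)\ge1$. Lowering $n_3(uv)$ by one and switching gives
$$
[n_3(uv)1_{x\sim u}]^{\emptyset,xy}=(J-J')_{uv}\,G'(x,u)\,G(v,y).
$$
Summing over $u,v,y$ proves (a).

For (b), we may assume $x,y\notin A$. Obtain $J'$ by switching off the edges touching $A$. If $x\not\sim y$, then $n_2+n_3$ joins $x$ to some $w\in A$. Adding an independent sourceless $J$-current and switching bounds the weight of that event by $G(x,w)G(w,y)$.

For (c), let $N=|\{u:u\sim x\}|$. The positive measure $\sum_y[\,\cdot\,]^{\emptyset,xy}$ has mass $\chi_J(x)$. Under it, $N$ has first moment $\sum_uG'(x,u)\chi_J(u)$ and second moment $\sum_{y,u,v}[1_{u\sim v}]^{xu,uy}$.

Let $A$ be the $\sim$-cluster of $v$. Fixing $A$ and summing $n_1$ outside it gives $[1_{u\not\sim v}]^{xu,uy}=[G_{J'\setminus A}(x,u)]^{\emptyset,uy}$. By (b) and switching,
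$$
\begin{aligned}
[1_{u\sim v}]^{xu,uy}&\le\sum_wG'(x,w)G'(w,u)\,[1_{w\sim v}]^{\emptyset,uy}\\
&=\sum_wG'(x,w)G'(w,u)G'(w,v)\,\langle S_wS_vS_uS_y\rangle_J .
\end{aligned}
$$
By (2), the last factor summed over $y$ is at most $\|\chi_J\|\,[G(w,v)+G(w,u)+G(u,v)]$. In each of the three terms, one of the sums over $u,v$ is at most $B_J$. The two remaining sums are each at most $\|\chi_{J'}\|$. The Cauchy–Schwarz inequality now gives (c). ∎

**Lemma 2.** *(a) Every model satisfies $\|\chi_J\|\le C_1(L^2+\Sigma(J)/V)$.*

*(b) $cV^{3/2}\le\Sigma(K_c)\le CV^{3/2}$.*

*(c) If $\sigma^2=\Sigma(J)\ge VL^2$, the distribution function of $M/\sigma$ is within $C\sigma/V^{3/4}$ of the standard normal one.*

*Proof.* (a) Take $\delta=\eta L^{-2}$ and $J'=(1-\delta/K_c)J$. Lemma 1(a) and (4) give $\|\chi_J\|\le C/\delta+C\eta\|\chi_J\|+C\Sigma(J)/V$. Choose $\eta$ small.

(b) The lower bound follows from (5). For the upper bound take $\delta=V^{-1/2}$, so that $B_K\le C$. By GHS, $\partial_hm$ decreases in $h$ and $m\ge h\,\partial_hm$. While $\partial_hm\ge2B_K$ and $h\le1$, Eq. (7) therefore gives $\partial_h(\partial_hm)^{-3}\ge ch$. Hence $m(K,h)\le Ch^{1/3}$.

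GHS also gives $\partial_Km\le2d\,m\,\partial_hm$. Put $m_0=m(K_c,h)$ and $f(s)=m(K_c-s,h+2dsm_0)$. Then $f(0)=m_0$ and $f'\ge2d(m_0-f)\partial_hm$, so $f\ge m_0$. At $s=\delta$ this yields $m_0^3\le C(h+\delta m_0)$. For $h=V^{-3/4}$ we get $m_0\le CV^{-1/4}$, and
$$
h^2\Sigma(K_c)/2\le\langle e^{hM}\rangle\le e^{hVm_0}\le C .
$$

(c) By the Lee–Yang theorem, $\langle e^{itM}\rangle=\prod_j(1-t^2/t_j^2)$ with real $t_j$ [19]. Thus $\sigma^2=2\sum t_j^{-2}$, and the fourth cumulant has modulus $\kappa=12\sum t_j^{-4}$. By (2) and (a), $\kappa\le C\sigma^8/V^3$. For $|t|\le\kappa^{-1/4}$, the product differs from $e^{-\sigma^2t^2/2}$ by at most $\kappa t^4e^{-\sigma^2t^2/2}$. Esseen's smoothing inequality bounds the distance by $C\kappa^{1/4}/\sigma$. ∎

***Loss of criticality from deleted clusters—*** Call a connected set *$R$-large* if it has more than $(2R+1)^d$ vertices. For each vertex $a$ of such a set, fix a self-avoiding path $\pi_a$ in the set, started at $a$ and stopped on reaching distance $R$.

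For small weights $w\ge0$, put $J^w=J-\sum_aw(a)1_{\pi_a}$. Each coupling drops by at most $C_R\max w$. If $J\le K_c-\delta$, then Lemma 1(a) and (4) give
$$
\chi_J(x)-\chi_{J^w}(x)\le\frac{C_R}{\delta}\sum_a\Big[g(x-a)+\frac1{\delta V}\Big]w(a). \tag{8}
$$
The next lemma bounds the response from below.

**Lemma 3.** *For each $\alpha>0$ there are $R$ and $c_\alpha>0$ with the following property. Suppose $RV^{-1/2}\le\delta\le K_c/2$ and $J\le K_c-\delta$. If $J\ge K_c/4$ on $\pi_a$ and $\chi_J\ge\alpha/\delta$ at both ends of $\pi_a$, then $\sum_{e\in\pi_a}\partial\Sigma/\partial J_e\ge c_\alpha/\delta^2$.*

*Proof.* Let $b$ be the other end. By (4),
$$
\sum_wG_J(a,w)G_J(b,w)\le C\Big[R^{4-d}+\frac{L^2}{\delta V}+\frac1{\delta^2V}\Big]\le \frac CR .
$$
For large $R$, Eq. (2) then gives
$$
\langle M^2;S_aS_b\rangle\ge2\chi_J(a)\chi_J(b)-\frac{C}{R\delta^2}\ge\frac{\alpha^2}{\delta^2}.
$$
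So conditioning on $S_a=S_b$ raises $\langle M^2\rangle$ by at least $\alpha^2/(2\delta^2)$. By Griffiths' inequality, contracting all of $\pi_a$ raises it at least as much.

In FK terms, this contraction conditions on the event $O$ that $\pi_a$ is open, and $\mathbb P(O)\ge c_R$. Hence $\operatorname{Cov}(Q,1_O)\ge c_\alpha/\delta^2$. Let $\omega_e$ indicate that $e$ is open. Both $Q$ and $\sum_{e\in\pi_a}\omega_e-1_O$ are increasing, so FKG gives $\operatorname{Cov}(Q,1_O)\le\sum_{e\in\pi_a}\operatorname{Cov}(Q,\omega_e)$. Finally, $\partial\Sigma/\partial J_e=2\operatorname{Cov}(Q,\omega_e)/(1-e^{-2J_e})$. ∎

**Proposition 4.** *There are constants $R,C$ such that the following holds. Let every connected component of $A\subseteq\mathbb T$ be $R$-large, let $\mu$ be a probability measure on $A$, and put $\rho=\max_x\sum_ag(x-a)\mu(a)$. Then*
$$
\Sigma(\mathbb T\setminus A,K_c)\le CV^2\rho .
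$$

*Proof.* Let $U=\mathbb T\setminus A$ and $\varepsilon=1/(8dC_1)$. For a small constant $\eta$, chosen last, set
$$
\delta=\frac{\eta^3}{V\rho},\quad\delta'=\frac{\eta}{V\rho},\quad t_0=\frac{\eta^2}\rho,\quad K=K_c-\delta,\quad K'=K_c-\delta' .
$$
Averaging over $x$ shows that $\rho\ge cL^{2-d}$, so $\delta'\le C\eta L^{-2}$. We may assume $\delta\ge V^{-1/2}/\eta$, since otherwise Lemma 2(b) gives the result.

It suffices to show that $\Sigma(U,K)\le\varepsilon V/\delta$. Indeed, Lemma 2(a) then gives $\|\chi_{U,K}\|\le1/(4d\delta)$, and Lemma 1(a) gives $\|\chi_{U,K_c}\|\le1/(2d\delta)$.

Suppose instead that $\Sigma(U,K)>\varepsilon V/\delta$. For $0\le t\le t_0$, consider the models $J_t=K^{t\mu}$ and $J_t'=(K')^{t\mu}$ on $\mathbb T$. Since $\mu\le\rho$, their couplings exceed $K_c/4$. Only edges inside $A$ have been weakened, so $\Sigma(J_t)>\varepsilon V/\delta$.

By (8), $\chi_{K'}-\chi_{J'_t}(x)\le C_R\eta/\delta'$. Since $G_{J_t'}\le G_{K'}$, Eq. (5) at $K'$ now gives, for every $x$,
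$$
\sum_uG_{J'_t}(x,u)\chi_{J_t}(u)\ge\frac{c\,\Sigma(J_t)}{\delta'V}-\frac{C_R\eta}{\delta'\delta}\ge\frac{c\,\varepsilon}{2\delta'\delta}.
$$
Lemma 1(c) and (4) turn this into $\chi_{J_t}(x)\ge\alpha/\delta$, where $\alpha=c\varepsilon^2$ depends on neither $R$ nor $\eta$.

Choose $R$ from Lemma 3 for this $\alpha$. Then $-d\Sigma(J_t)/dt\ge c_\alpha/\delta^2$ on $[0,t_0]$, and
$$
\frac{CV}\delta\ge\Sigma(J_0)\ge\frac{c_\alpha t_0}{\delta^2}=\frac{c_\alpha V}{\eta\,\delta}.
$$
This is false for small $\eta$. ∎

***Upper bound on $\mathcal C_2$ from cluster geometry—*** We prove the two upper bounds in (1), uniformly for $K\in[K_c/2,K_c]$.

Let $D$ be a ball of radius $r\ge1$ and $f=1_D-|D|/V$. Splitting the Fourier sum at $|k|=1/r$ gives $\langle f,(-\Delta)^{-1}f\rangle\le Cr^{d+2}$. By (3), w.o.p. all balls satisfy
$$
\sum_\Gamma\Big(|\Gamma\cap D|-\frac{|\Gamma||D|}V\Big)^2\le\Lambda r^{d+2}.
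$$
Take any family of $R$-large clusters, let $q$ be the sum of their squared sizes, and put $\mu(a)=|\Gamma|/q$ on each member $\Gamma$. The Cauchy–Schwarz inequality and $\min(1,x)\le x^\theta$ give
$$
\mu(D)\le\frac{|D|}V+\min\Big(1,\frac{\Lambda r^{1+d/2}}{\sqrt q}\Big)\le\frac{|D|}V+\Lambda r^{d-2}q^{-\theta/2}.
$$
Six dimensions enter here, since $1+d/2\le d-2$ exactly when $d\ge6$. Summing over dyadic $r$ yields $\rho\le CL^{2-d}+\Lambda q^{-\theta/2}$.

Now choose a set of seeds independently of the bonds, and call a cluster *caught* if it contains a seed. Apply Proposition 4 to the caught $R$-large clusters, and apply (3) with $f=1$ to the uncaught region. With $q$ defined by the caught $R$-large clusters, w.o.p.
$$
\sum_{\Gamma\text{ uncaught}}|\Gamma|^2\le\Lambda\big(s_*^2+V^2q^{-\theta/2}\big). \tag{9}
$$

First use a single seed, with a union bound over its position. If the second-largest cluster is $R$-large, we get $\mathcal C_1^2\le\Lambda(s_*^2+V^2\mathcal C_2^{-\theta})$. This implies $\mathcal C_2\le\Lambda s_*$, and then $\mathcal C_1^2\mathcal C_2^\theta\le\Lambda V^2$. If it is not $R$-large, the last bound is trivial.

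When $\mathcal C_1\ge s_*$, a seed in the largest cluster gives $\sum_{i\ge2}\mathcal C_i^2\le\Lambda s_*^2$. Suppose $\mathcal C_1<s_*$. Clusters of bounded size contribute at most $CV$. For a larger dyadic $s\le s_*$, let $N$ clusters have size in $[s,2s)$.

If $N<\ell^2$, then $Ns^2\le\Lambda s_*^2$. Otherwise use Poisson seeds of intensity $1/s$. W.o.p. at least $N/20$ of these clusters are caught and at least $N/20$ are not, so (9) again gives $Ns^2\le\Lambda s_*^2$. Summing over $s$ completes the upper bounds.

***Lower bound on $\mathcal C_2$ from medium-size clusters—*** Let $N_n$ count the vertices in clusters of size at least $n$.

**Proposition 5.** *For a sufficiently large constant $b$ and $\ell^b\le n\le s_*\ell^{-b}$, the critical model satisfies $N_{n/\Lambda}\ge Vn^{-\theta/2}/\Lambda$ w.o.p. The exponents in $\Lambda$ do not depend on $b$.*

*Proof.* As $N_n$ is increasing, we may work at $K=K_c-\delta$ with $\delta=n^{\theta/2-1}\ge V^{-2/5}$. Write $\chi=\chi_K$. Lemma 1(a) gives $1/\chi_K\le1/\chi_{K'}+2d(K'-K)$ for $K'>K$. With (4) and (5), this shows that $\chi\asymp1/\delta$.

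*Step 1: the mean.* We claim that for some constant $\varepsilon_0>0$,
$$
\mathbb E_{U,K}\,N_{n/\Lambda}\ge Vn^{-\theta/2}/\Lambda \tag{10}
$$
whenever $\Sigma(U,K)\ge(1-\varepsilon_0)V\chi$ and w.o.p. all clusters of $(U,K)$ have size at most $\Lambda n$.

Fix a constant $\alpha$ with $\alpha/\delta\le\chi/4$, and take $R$ from Lemma 3. Call $a$ *good* if $\chi_{U,K}\ge\chi/2$ at all points within distance $R$ of $a$. Since $\chi_{U,K}\le\chi$, at most $2\varepsilon_0V$ points have $\chi_{U,K}<\chi/2$. For small $\varepsilon_0$, at least $V/2$ vertices are therefore good.

By (3), (4) and $(\delta V)^{-1/2}\le s_*/V$, w.o.p. every cluster and every ball $D$ of radius $1\le r\le L$ satisfy
$$
|\Gamma\cap D|\le\Lambda\big(r^{1+d/2}+r^ds_*/V\big)\le\Lambda r^{(d-2)/\theta}.
$$
Together with $|\Gamma|\le\Lambda n$, this gives $|\Gamma\cap D|\le\Lambda n^{1-\theta}r^{d-2}$. Also $n/(\delta V)\le n^{1-\theta}$. Hence
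$$
\max_x\sum_{a\in\Gamma}\Big[g(x-a)+\frac1{\delta V}\Big]\le\Lambda n^{1-\theta}.
$$

For an $R$-large cluster $\Gamma$ obeying this bound, raise $w$ from $0$ to $n^{\theta-1}/\Lambda$ on its set $\Gamma_{\rm g}$ of good vertices. By (8), the susceptibility at the ends of the paths stays above $\chi/4$. Lemma 3 gives
$$
\Sigma(U,K)-\Sigma(U\setminus\Gamma,K)\ge\chi^2n^{\theta-1}|\Gamma_{\rm g}|/\Lambda .
$$

For the cluster $\Gamma_v$ of any $v\in U$, the Markov property gives $\Sigma(U,K)=\mathbb E\big[|\Gamma_v|^2+\Sigma(U\setminus\Gamma_v,K)\big]$. Summing over $v$ and using $\chi^2\asymp n^{2-\theta}$, we find
$$
\mathbb E\sum_\Gamma|\Gamma|^3\ge\frac{\chi^2n^{\theta-1}}\Lambda\Big(\sum_{a\text{ good}}\chi_{U,K}(a)-CV\Big)\ge\frac{V\chi n}\Lambda .
$$
The term $CV$ covers clusters of bounded size and the exceptional event. Clusters smaller than $n'$ contribute at most $n'V\chi$ to the left side. For a suitable $n'=n/\Lambda$, this is under half of the lower bound. The others contribute at most $\Lambda n^2\,\mathbb E N_{n'}+o(1)$. This proves (10).

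*Step 2: $d\ge6$.* Let $Z_U=\langle e^{hM}\rangle_{U,K}$. For couplings at most $K$, the covariance bound in a field gives
$$
\frac{\partial\ln Z}{\partial J_{uv}}=\langle S_uS_v\rangle_h-\langle S_uS_v\rangle_0\le\langle S_u\rangle_h\langle S_v\rangle_h\le h^2\chi^2 .
$$
Switching off the edges touching $\Gamma$ thus shows $Z_U\le Z_{U\setminus\Gamma}\,e^{Ch^2\chi^2|\Gamma|}$. Moreover $Z_U=\mathbb E[\cosh(h|\Gamma_v|)Z_{U\setminus\Gamma_v}]$. Taking $h=c/\chi^2\asymp1/n$ gives $\mathbb E\,e^{c|\Gamma_v|/n}\le2$. So for every $U$, all clusters have size at most $\ell^2n$ w.o.p.

Explore the clusters of $\lfloor cV/n\rfloor$ independent uniform vertices in turn. Each step adds a volume of conditional mean at most $\chi$, which is w.o.p. at most $\ell^2n$. Since $Vn^{-3/2}\ge\ell^{3b/2}$, Chernoff's bound for adapted variables shows that, for small $c$, the total stays below $\varepsilon_0V/\chi$ w.o.p.

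As long as it does, Lemma 1(b) gives $\Sigma(U,K)\ge(1-\varepsilon_0)V\chi$ for the unexplored set. By (10), each step then finds a new cluster of size at least $n'$ with probability at least $n^{-1/2}/\Lambda$. W.o.p. there are at least $Vn^{-3/2}/\Lambda$ successes, which proves the proposition for $d\ge6$.

*Step 3: $d=5$.* Delete coordinate hyperplanes with spacings between $r=\lceil\ell^2\delta^{-1/2}\rceil$ and $2r$. Since $r\ll L$, the remaining set $U$ is a union of separate boxes.

By Lemma 1(b) and (6), $\chi_{U,K}(x)=(1-o(1))\chi$ at distance more than $\ell^{3/2}\delta^{-1/2}$ from the hyperplanes. Hence $\Sigma(U,K)=(1-o(1))V\chi$. Each box has $\Sigma\le(2r)^5\chi\le\Lambda n^2$, so by (3) it has $Q\le\Lambda n^2$ w.o.p.

Thus (10) applies, and each box contributes at most $\Lambda n$ to $N_{n'}$ w.o.p. The boxes are independent and $Vn^{-10/7}\ge\ell^{10b/7}$. Chernoff's bound and monotonicity finish the proof. ∎

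We can now prove the lower bound in (1). By (3) and Lemma 2(b), w.o.p. $\mathcal C_1\le C\ell V^{3/4}$, so $\mathcal C_2\ge1$. If $\mathcal C_2\ge s_*\ell^{-2b}$, the bound follows from $\mathcal C_1\ge\mathcal C_2$.

Otherwise apply Proposition 5 with $n=\ell^b\mathcal C_2$, using a union bound over the values of $\mathcal C_2$. For large $b$, only the largest cluster is counted in $N_{n/\Lambda}$. Hence $\mathcal C_1\ge V\mathcal C_2^{-\theta/2}/\Lambda$. This proves part (i).

***The vanishing sector for the largest cluster—*** We prove part (ii) by applying Lemma 2(c) on a sequence of scales.

*Upper bound.* Let $p(u)=\mathbb P(Q\le u^2V^{3/2})$. For small $u\ge s_*V^{-3/4}$, put
$$
y=uV^{3/4},\qquad z=\sqrt u\,V^{3/4},\qquad k=\ln(1/u).
$$
Explore the clusters one at a time, revealing one edge at each step. Let $U$ be the set of undiscovered vertices, and stop as soon as $\Sigma(U,K_c)\le z^2$. By Lemma 2(b), this does not hold initially.

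Deleting one vertex changes the law of the other spins by a bounded density. So at the stopping time $\Sigma(U,K_c)\ge cz^2\ge VL^2$. Let $\mathcal H$ be the history up to this time.

Given $\mathcal H$, the bonds inside $U$ dominate the measure $(U,K_c)$. Given any bond configuration, $|M|\le2\sqrt Q$ with probability at least $3/4$. Lemma 2(c) therefore gives
$$
\mathbb P(Q\le y^2\mid\mathcal H)\le C\big(y/z+z/V^{3/4}\big)\le C\sqrt u . \tag{11}
$$

Let $W$ be the discovered part of the current cluster. Conditional on $W$ having spin $+$, the total spin of $U\cup W$ has some mean $\nu\ge0$ and is sub-Gaussian with parameter $z^2$. There are three kinds of history.

- If the completed clusters contribute more than $y^2$ to $Q$, then $Q\le y^2$ is impossible.
- If $\nu>kz$, the sub-Gaussian bound gives $\mathbb P(Q\le y^2\mid\mathcal H)\le2e^{-(k-2)^2/2}\le u$.
- Otherwise $\mathbb E(Q\mid\mathcal H)\le y^2+\nu^2+z^2\le3k^2z^2$. By Markov's inequality, these histories have total probability at most $\frac32p(3k\sqrt u)$.

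Applying (11) to the third kind, we obtain
$$
\frac{p(u)}u\le1+Ck\,\frac{p(u')}{u'},\qquad u'=3k\sqrt u .
$$
After $O(\ln\ln(1/u))$ iterations the argument exceeds a fixed constant. Hence
$$
p(u)\le u\exp\big[C(\ln\ln(1/u))^2\big]. \tag{12}
$$
For $y\ge s_*\ell^{C_0}$, Eq. (1) shows that w.o.p. $\mathcal C_1\le y$ implies $Q\le2y^2$. The upper bound in (ii) follows.

*Lower bound.* Fix a small constant $u_*$. We first work at $K=K_c-\lambda V^{-1/2}$, and write $\bar p(u)=\mathbb P_K(\mathcal C_1\le uV^{3/4})$. By (4), a large constant $\lambda$ ensures $\bar p(u_*^{3/2})\ge1/2$.

Let $u\le u_*$, $y=uV^{3/4}$ and $y'=u^{3/2}V^{3/4}\ge s_*\ell^{C_0}$. We claim that $\bar p(u)\ge u^2$ implies
$$
\bar p(u^{3/2})\ge\frac{c\sqrt u}{\ln(1/u)}\,\bar p(u), \tag{13}
$$
with $c$ independent of $u_*$ and $\lambda$.

Put $k=\lceil100\ln(1/u)\rceil$. Catch clusters in $k$ rounds, each with Poisson seeds of intensity $1/(ky)$. Let $U_j$ be the set left after $j$ rounds, and let $E$ be the event that no cluster larger than $y'$ is caught. By (1), w.o.p. there is at most one such cluster. If its size is at most $y$, it escapes with probability at least $e^{-1}$. Thus $\mathbb P_K(E)\ge\bar p(u)/3$.

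Call $U$ *quiet* if, under $(U,K)$, we have $\sum_{i\ge2}\mathcal C_i^2\le y'^2/\ell^2$ with probability at least $1-V^{-2}$. Removing clusters cannot increase this sum. So by (1) and Markov's inequality, w.o.p. every $U_j$ is quiet when $C_0$ is large.

Suppose $U_j$ is quiet and $\Sigma(U_j,K)\ge k^2y^2$. Since $\mathbb E\,Q^2\le\langle M^4\rangle\le3\Sigma^2$, we have $Q\ge\Sigma/2$ with probability at least $1/12$. The next round therefore catches a cluster of size at least $ky/2>y'$ with probability at least $(1/12-V^{-2})(1-e^{-1/2})>0.03$.

Now $\Sigma(U_j,K)$ decreases in $j$, and $0.97^k\le u^3$. So with probability at least $\bar p(u)/4$, the event $E$ holds, $U_k$ is quiet, and $\sigma^2=\Sigma(U_k,K)<k^2y^2$.

On such a set $U_k$, we have $|M|\le y'/2$ with probability at least $c\sqrt u/k$. For $\sigma\le y'/4$ this follows from Chebyshev's inequality. Otherwise it follows from Lemma 2(c), whose error $Cku$ is negligible. By quietness and Hoeffding's inequality for the cluster signs,
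$$
\mathbb P_{U_k,K}\big(|M|\le y'/2,\ \mathcal C_1>y'\big)\le V^{-2}+2e^{-\ell^2/8}.
$$
This proves (13).

For small $u_*$, Eq. (13) preserves the hypothesis $\bar p(u)\ge u^2$. Iterating from a suitable point of $[u_*^{3/2},u_*]$ gives $\bar p(u)\ge uV^{-o(1)}$ throughout the required range.

It remains to return to $K_c$. The infrared bound [14] and Lemma 2(b) give $B_{K_c}\le\chi_{K_c}^2/V+C\le C$. For distinct edges $e=xy$ and $e'=uv$, Eq. (2) gives
$$
\operatorname{Cov}(\omega_e,\omega_{e'})\le\langle S_xS_y;S_uS_v\rangle\le G(x,u)G(y,v)+G(x,v)G(y,u).
$$
So the number of open bonds has variance at most $CV$ at every coupling up to $K_c$.

This variance is the second derivative of the logarithm of the FK partition function with respect to $\ln(e^{2K}-1)$. Taylor's formula therefore bounds the $j$-th moment of $d\mathbb P_K/d\mathbb P_{K_c}$ by $e^{Cj^2\lambda^2}$, for each fixed $j$ and large $L$. Hölder's inequality gives $\mathbb P_{K_c}(F)\ge c_j\,\mathbb P_K(F)^{j/(j-1)}$ for every event $F$. As $j$ is arbitrary, part (ii) follows.

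*Proof of part (iii).* By (1) and (12), $\mathcal C_1\ge V^{3/4}/\ell$ with probability tending to one. Also $\mathcal C_1\le C\ell V^{3/4}$ w.o.p. Equation (1) then gives the typical size of $\mathcal C_2$.

For the mean, put $y_0=s_*\ell^{C_0}$ and note that $(V/s_*)^{2/\theta}=s_*$. By (1), w.o.p. $\mathcal C_1\le y_0$ implies $\mathcal C_2\ge s_*/\Lambda$. Part (ii) gives $\mathbb E\,\mathcal C_2\ge s_*^2V^{-3/4+o(1)}$.

Conversely, w.o.p. $\mathcal C_2\le\Lambda\min\{s_*,(V/\mathcal C_1)^{2/\theta}\}$. Splitting the range of $\mathcal C_1$ dyadically and using (ii),
$$
\mathbb E\,\mathcal C_2\le V^{o(1)}\max_{y_0\le y\le V^{3/4}}\frac y{V^{3/4}}\Big(\frac Vy\Big)^{2/\theta}=s_*^2V^{-3/4+o(1)}.\qquad∎
$$

***Conclusion—*** For every $d\ge5$, the size of the largest critical FK-Ising cluster determines that of the second-largest up to logarithms, and the relation changes form at $d_p=6$. The mean of $\mathcal C_2$ is carried by the vanishing sector and exceeds its typical value by a power of $L$. This proves the sector exponents proposed in Ref. [5], with the threshold enlarged by a power of $\ln V$, and replaces the law $L^{1+d/2}$.

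The result also suggests why simulations favored $L^{1+d/2}/\ln L$. For $d=5$ and $L=50$, that expression has local exponent $7/2-1/\ln50\approx3.24$, close to $13/4$.

Some questions remain. First, our bounds do not determine the logarithmic corrections or the limit laws. Second, the argument does not cover $d=4$, where the bubble diverges, or odd $L$, where our use of Gaussian domination is unavailable. Finally, we have not treated the unwrapped radii of the clusters, so the conjectured dimension $9/2$ of the largest cluster for $d\ge6$ [4] is not addressed.
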